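\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ht}{\widetilde{H}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\touch}{touch}
\DeclareMathOperator{\LD}{LD}
\DeclareMathOperator{\FD}{FD}
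\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\mult}{mult}

\title{The Super Nabla Operator over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bergeron, Haglund, Iraci and Romero gave monomial, elementary and Schur expansions of $\nabla_\ast^k e_n$ at $t=1$, and asked for a statistic that restores the second parameter. We extend all three expansions to two parameters by labeling the same Dyck paths with flags over $\Fq$. The resulting formula is positive for all $n$, all $k$ and every prime power $q>k$, and it implies the formula at $t=1$. We also show that the requested statistic does not exist when $k\geq2$ and $n\geq6$. The value at $q=t=0$ is read off from a Kac--Moody denominator, and it has negative monomial coefficients. This disproves their monomial positivity conjecture.
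\end{abstract}

\maketitle
{\setcounter{tocdepth}{1}\parskip=0pt\footnotesize \tableofcontents}

\section{Introduction}

Operators that act diagonally on the modified Macdonald polynomials $\Ht_\mu[X;q,t]$ link lattice path enumeration with representation theory and geometry. The first example is the operator $\nabla$ of \cite{BG}. The function $\nabla e_n$ is the bigraded character of the diagonal harmonics \cite{Haiman}, and by the shuffle theorem \cite{CM18} it also enumerates labeled Dyck paths.

Bergeron, Haglund, Iraci and Romero \cite{BHIR} introduced a common source for such operators, the \emph{super nabla operator}
\[ \nabla_\ast \Ht_\mu=\Ht_\mu\otimes\Ht_\mu . \]
We regard $\nabla_\ast^k e_n$ as a function of $k+1$ alphabets $X_r=(x_{r,1},x_{r,2},\dots)$, $0\le r\le k$. Their main result \cite[Theorem 1.3]{BHIR} is the expansion
\begin{equation}\label{eq:BHIR}
\left.\nabla_\ast^k e_n\right|_{t=1}=\sum_{(\pi,w)\in\LD_{k^n}} q^{\area(\pi)}\XX^w
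\end{equation}
over multi-labeled Dyck paths in the $kn\times n$ rectangle, together with positive expansions of the same function in the bases $e\otimes m^{\otimes k}$ and $e\otimes s^{\otimes k}$. They conjectured that $\nabla_\ast^k e_n$ is monomial positive over $\N[q,t]$, and posed the problem of inserting a $t$-statistic in \eqref{eq:BHIR} \cite[Conjecture 7.2, Problem 7.3]{BHIR}.

Our first result restores the second parameter by enlarging the set of labelings. Since $\nabla_\ast^k e_n$ is symmetric in $q$ and $t$, we let $t$ record the area and keep $q$ for the size of a field.

\begin{theorem}\label{thm:main}
Let $n\geq1$ and $k\geq0$, and let $q>k$ be a prime power. As polynomials in $t$,
\begin{align*}
\nabla_\ast^k e_n
&=\sum_{(\pi,\bF)\in\FD_{k^n}(q)} t^{\area(\pi)}\,\XX^{\bF}\\
&=\sum_{\pi}t^{\area(\pi)}\sum_{\lambda^0,\dots,\lambda^k\vdash n} c^{\,\pi}_{\lambda^0,\dots,\lambda^k}\; s_{\lambda^0}\otimes s_{\lambda^1}\otimes\dots\otimes s_{\lambda^k}\\
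&=\sum_{\pi}t^{\area(\pi)}\sum_{\eta,\lambda^1,\dots,\lambda^k\vdash n} d^{\,\pi}_{\eta;\lambda^1,\dots,\lambda^k}\; e_\eta\otimes s_{\lambda^1}\otimes\dots\otimes s_{\lambda^k},
\end{align*}
where $\pi$ runs over the Dyck paths in the $kn\times n$ rectangle, $\FD_{k^n}(q)$ is the set of flag-labeled Dyck paths, and the $c^{\,\pi}$ and $d^{\,\pi}$ are nonnegative integers. The $c^{\,\pi}$ are the multiplicities of the unipotent characters in an explicit $\GL_n(\Fq)^{k+1}$-module $\mathcal W_\pi$. See Sections~\ref{sec:def} and~\ref{sec:flags} for details.
\end{theorem}

The multi-labeled Dyck paths are exactly the flag-labeled ones whose flags are spanned by coordinate vectors. The remaining ones disappear modulo large primes dividing $q-1$, so \eqref{eq:BHIR} is a corollary of Theorem~\ref{thm:main}; see Section~\ref{sec:back}. In Section~\ref{sec:power} we extend the companion result \cite[Theorem 1.4]{BHIR} on $\nabla_\ast^k\nabla\omega(p_n)$ in the same way.

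One would like to cut the flag labelings into cells of size $q^d$ and so obtain the conjectured statistic. Our second result says that this is impossible.

\begin{theorem}\label{thm:negative}
Let $k\geq2$ and $n\geq6$. In $\nabla_\ast^k e_n$, the coefficient of
\[ m_{(4,1^{n-4})}\otimes m_{(n-2,2)}\otimes m_{(n-2,2)}\otimes m_{(n)}^{\otimes(k-2)} \]
is a polynomial in $q$ and $t$ with constant term $5-n$. Hence $\nabla_\ast^k e_n$ is not monomial positive, and no $t$-statistic on $\LD_{k^n}$ extends \eqref{eq:BHIR}.
\end{theorem}

In Section~\ref{sec:constant} we derive this from a product formula for the whole constant term. The conjecture is reported in \cite{BHIR} to have been checked in a range that includes $\nabla_\ast^2e_6$. For that reason we also verify a negative monomial coefficient of $\nabla_\ast^2e_6$ by a direct calculation.

The proof of \eqref{eq:BHIR} in \cite{BHIR} builds on \cite{IR} and uses the factorization of $\Ht_\mu$ at $t=1$; see \cite{HT} for later work on that specialization. We rely instead on Mellit's count of vector bundles with a nilpotent endomorphism \cite{Mellit}. Carlsson and Mellit \cite{CM20} used that count, with two alphabets, to reprove the shuffle theorem, and this line of attack is suggested at the end of \cite{BHIR}. With more alphabets the parabolic bundles no longer split into line bundles. What we add is a way to carry out the substitution $(1-q)(1-t)$ on the bundles themselves, which turns it into a character of a finite group. Our modules are analogues of those by which Gagnon \cite{Gagnon} realized the vertical strip LLT polynomials. The constant term is computed from theorems of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV} and of Hausel \cite{Hausel}. A negative Schur coefficient of $\nabla_\ast^2e_6$ was already reported in \cite{BHIR}, and negative terms in a related sum with three alphabets are mentioned in \cite{CM20}.

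\section{Combinatorial definitions}\label{sec:def}

\subsection{Paths and words}
We identify a Dyck path $\pi$ in the $kn\times n$ rectangle with its area sequence $a=(a_1,\dots,a_n)\in\N^n$, which is subject to
\[ a_1=0,\qquad a_{i+1}\le a_i+k . \]
Let $D_n^k$ be the set of these paths. We have $\area(\pi)=|a|=\sum_ia_i$, and we write $\touch(\pi)$ for the number of zeros in $a$.

There are $k+a_i-a_{i+1}$ east steps between the $i$th north step and the next one. The set $\LD_{k^n}$ of \cite{BHIR} consists of the pairs $(\pi,w)$, with $w=(w_{ir})_{1\le i\le n,\,0\le r\le k}$ an array of positive integers, for which this number is at least $\#\{r\mid w_{ir}\geq w_{i+1,r}\}$. Equivalently,
\begin{equation}\label{eq:LD}
a_{i+1}-a_i<\#\{r\mid w_{ir}<w_{i+1,r}\}\qquad(1\le i<n).
\end{equation}
The weight of $w$ is $\XX^w=\prod_{i,r}x_{r,w_{ir}}$.

\subsection{The group of a path}
Until the end of Section~\ref{sec:power} we fix a prime power $q>k$, distinct elements $z_0,\dots,z_k\in\Fq$, and a nontrivial additive character $\theta$ of $\Fq$. Let $p$ be the characteristic, $G=\GL_n(\Fq)$, and $U\subseteq G$ the upper unitriangular group. The standard basis of $\Fq^n$ is $\varepsilon_1,\dots,\varepsilon_n$, and $E_{ij}$ are the matrix units.

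\begin{definition}
Let $a\in\N^n$. Consider the algebra of $n\times n$ matrices $N$ over $\Fq[z]$ with $\deg N_{ij}\le a_j-a_i$, where $\deg 0=-\infty$. Let $N(\infty)$ be the matrix whose $(i,j)$ entry is the coefficient of $z^{a_j-a_i}$ in $N_{ij}$. We set
\[ J_a=\{N\mid N(\infty)\text{ is strictly upper triangular}\},\qquad \sigma(N)=\sum_{i=1}^{n-1}N(\infty)_{i,i+1}. \]
\end{definition}

The map $N\mapsto N(\infty)$ is multiplicative, so $J_a$ is closed under products and $\sigma$ vanishes on products of its elements. Moreover, for $N\in J_a$,
\begin{equation}\label{eq:triangular}
N_{ij}\neq0\quad\Longrightarrow\quad(a_i,i)<(a_j,j)\text{ lexicographically}.
\end{equation}
Thus $U_a=1+J_a$ is a finite $p$-group, and $\psi_a(1+N)=\theta(\sigma(N))$ is a linear character of it. When $a$ is the area sequence of $\pi$, we use $\pi$ as the subscript.

\subsection{Flag labelings}
A \emph{flag} in a vector space $V$ is a chain of subspaces $F=(V=F_1\supseteq F_2\supseteq\cdots)$ that reaches $0$. Its weight is $X^F=\prod_jx_j^{\dim F_j/F_{j+1}}$. For a tuple $\bF=(F^0,\dots,F^k)$ of flags in $\Fq^n$ we write $\XX^\bF=\prod_rX_r^{F^r}$. An element $g\in U_a$ acts on such tuples by applying $g(z_r)$ to $F^r$. The stabilizer of $\bF$ is $1+J_a(\bF)$, where
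\[ J_a(\bF)=\{N\in J_a\mid N(z_r)\text{ preserves }F^r\text{ for all }r\}. \]

\begin{definition}
The tuple $\bF$ is \emph{admissible} for $\pi$ if $\sigma$ vanishes on $J_\pi(\bF)$. A \emph{flag-labeled Dyck path} is a path $\pi\in D_n^k$ together with a $U_\pi$-orbit of admissible tuples. The set of flag-labeled Dyck paths is denoted by $\FD_{k^n}(q)$.
\end{definition}

Admissibility is constant on orbits because $\sigma$ is invariant under conjugation by $U_\pi$.

\begin{example}
Let $n=2$ and $a=(0,d)$, so that $J_a=\{fE_{12}\mid\deg f\le d\}$. A flag of weight $x_1x_2$ is a line, which is either $\Fq\varepsilon_1$ or spanned by some $\varepsilon_2+y\varepsilon_1$. On the $r$th line, $1+fE_{12}$ acts by adding $f(z_r)$ to $y$. A tuple with $s$ lines of the second kind is admissible exactly when $s>d$. In that case the action is free, and each choice of the $s$ positions gives $q^{s-d-1}$ orbits. The coefficient of $m_{11}^{\otimes(k+1)}$ in the first sum of Theorem~\ref{thm:main} is therefore
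\[ \sum_{s}\binom{k+1}{s}\sum_{d=0}^{s-1}q^{s-d-1}t^d=\frac{(1+q)^{k+1}-(1+t)^{k+1}}{q-t}. \]
This agrees with $e_2=(\Ht_2-\Ht_{11})/(q-t)$.
\end{example}

An array $w$ determines a tuple $\bF(w)$ of \emph{coordinate flags}, with $F^r_j$ spanned by the $\varepsilon_i$ such that $w_{ir}\geq j$. It has weight $\XX^w$.

\begin{proposition}\label{prop:coordinate}
The tuple $\bF(w)$ is admissible for $\pi$ if and only if $(\pi,w)\in\LD_{k^n}$. Distinct arrays $w$ give distinct $U_\pi$-orbits.
\end{proposition}

\begin{proof}
A matrix $N\in J_\pi$ lies in $J_\pi(\bF(w))$ if and only if $N_{ij}(z_r)=0$ whenever $w_{ir}<w_{jr}$. These conditions treat the entries separately. So $\bF(w)$ is admissible if and only if, for each $i$, no polynomial of degree exactly $a_{i+1}-a_i$ vanishes at all the $z_r$ with $w_{ir}<w_{i+1,r}$. This is \eqref{eq:LD}.

By \eqref{eq:triangular}, all the matrices $g(z_r)$ are unitriangular for one ordering of the standard basis. By the Bruhat decomposition, each orbit of such a unitriangular group on flags contains exactly one coordinate flag.
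\end{proof}

\section{Symmetric function manipulations}

\subsection{Macdonald polynomials}
We use plethystic notation. Substitutions are made with $q$ an indeterminate, before it is given a value. Let $M=(1-q)(1-t)$, $(q;q)_\ell=\prod_{j=1}^\ell(1-q^j)$, and
\[ w_\mu=\prod_{c\in\mu}\big(q^{a(c)}-t^{l(c)+1}\big)\big(t^{l(c)}-q^{a(c)+1}\big), \]
where $a(c)$ and $l(c)$ are the arm and the leg. The polynomials $\Ht_\mu$ have coefficients in $\mathbb Z[q,t]$ and satisfy $\Ht_\mu[X;q,t]=\Ht_{\mu'}[X;t,q]$. We recall from \cite{GH} (see also \cite[Section 3]{BHIR}) that, for $\mu\vdash n$,
\begin{gather}
e_n\!\left[\frac{XY}{M}\right]=\sum_{\mu\vdash n}\frac{\Ht_\mu[X]\Ht_\mu[Y]}{w_\mu},\qquad
\Ht_\mu[1-u]=\prod_{(i,j)\in\mu}(1-uq^it^j),\label{eq:cauchy}\\
\langle\Ht_\mu,h_n\rangle=1,\qquad\langle\Ht_\mu,e_n\rangle=\prod_{(i,j)\in\mu}q^it^j.\label{eq:hooks}
\end{gather}
The last product is the eigenvalue of $\nabla$. Put
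\[ \Omega_n[Z]=(-1)^n\sum_{\mu\vdash n}\frac{\Ht_\mu[Z]}{w_\mu}\prod_{r=0}^k\Ht_\mu[X_r]. \]
Taking $Y=M$ in \eqref{eq:cauchy} and applying $\nabla_\ast^k$ gives
\begin{equation}\label{eq:omega}
\nabla_\ast^ke_n=(-1)^n\,\Omega_n[M].
\end{equation}

\subsection{Flags stable under a nilpotent operator}
Let $N$ be a nilpotent operator on a finite-dimensional $\Fq$-vector space $V$, and let $H_N[X]$ be the sum of $X^F$ over the $N$-stable flags $F$. It is classical (see \cite[Section 2]{Mellit}) that
\begin{equation}\label{eq:HL}
H_N[X]=\Ht_\nu[X;q,0],\qquad\nu_j=\dim\ker N^j-\dim\ker N^{j-1}.
\end{equation}
Cutting a flag in two, and using \eqref{eq:cauchy}, we obtain
\begin{equation}\label{eq:coproduct}
H_N[Y+Z]=\sum_{W}H_{N|W}[Y]\,H_{N|V/W}[Z],\qquad H_N[1-u]=\prod_{j=0}^{\ell-1}(1-uq^j),
\end{equation}
where $W$ runs over the stable subspaces and $\ell=\dim\ker N$.

\begin{lemma}\label{lem:cyclic}
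Suppose $V\neq0$. Let $S\subseteq V$ be a stable subspace and $b=\dim(S\cap\ker N)$. Summing over the stable subspaces $W$ with $W\cap S=0$, we have
\[ \sum_{W}H_{N|W}[q-1]\,H_{N|V/W}[1-q]=(1-q^b)\,(q;q)_{\ell-1}. \]
\end{lemma}

\begin{proof}
Let $d=\dim W>0$. By \eqref{eq:coproduct}, the value $H_{N|W}[q-1]=q^dH_{N|W}[1-q^{-1}]$ is $q^d-q^{d-1}$ if $N|W$ has a single Jordan block, and is $0$ otherwise. So it is the number of vectors $v$ with $W=\Fq[N]v$. This description also holds for $W=0$. Thus we are summing $H_{N|V/W}[1-q]$ over the vectors $v$ for which $W=\Fq[N]v$ meets $S$ trivially.

The cokernel of $N$ on $V/W$ is $V/(\im N+\Fq v)$. Hence the summand is $(q;q)_\ell$ if $v\in\im N$, and $(q;q)_{\ell-1}$ otherwise.

For $v\neq0$, let $u\in\ker N$ be the last nonzero vector among $v,Nv,N^2v,\dots$. Every nonzero stable subspace of $W$ contains $u$, so $W\cap S=0$ if and only if $u\notin S$. Fix such a $u$, and let $A_j$ be the number of solutions of $N^jv=u$. Exactly $q^{-\ell}A_{j+1}$ of them lie in $\im N$. The total contribution of $u$ is therefore
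\[ (q;q)_{\ell-1}\sum_{j\geq0}(A_j-A_{j+1})=(q;q)_{\ell-1}A_0=(q;q)_{\ell-1}. \]
There are $q^\ell-q^b$ choices of $u$, and $v=0$ contributes $(1-q^\ell)(q;q)_{\ell-1}$.
\end{proof}

The next lemma is the classical evaluation of the Gelfand--Graev character, in the form that we need. Let $\dim V=n$. The group $U$ acts freely on the ordered bases of $V$, without changing the first vector. If $N$ is strictly upper triangular in a basis, then the sum of its superdiagonal entries depends only on the $U$-orbit $\beta$ of that basis. We call this sum $\sigma_\beta(N)$. For $u\neq0$, let
\[ \Wh(N,u)=\sum_\beta\theta(\sigma_\beta(N)), \]
summed over the orbits of bases that begin with $u$ and make $N$ strictly upper triangular.

\begin{lemma}\label{lem:whittaker}
We have $\Wh(N,u)=(-1)^{n-1}(q;q)_{\ell-1}$ if $Nu=0$, and $\Wh(N,u)=0$ otherwise.
\end{lemma}

\begin{proof}
The sum is empty unless $Nu=0$, and the case $n=1$ is clear. For $n>1$, let $\bar N$ be the operator on $V/\Fq u$. Define a linear form $\phi$ on $\ker\bar N$ by $Nv=\phi(\bar v)u$. The orbits of bases of $V$ beginning with $u$ correspond bijectively to the orbits of bases of the quotient, and the first superdiagonal entry is the value of $\phi$ on the second basis vector. Hence
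\[ \Wh(N,u)=\sum_{0\neq\bar v\in\ker\bar N}\theta(\phi(\bar v))\,\Wh(\bar N,\bar v). \]
If $u\in\im N$, then $\dim\ker\bar N=\ell$ and $\phi\neq0$, so the values of $\theta$ sum to $-1$. Otherwise $\dim\ker\bar N=\ell-1$ and $\phi=0$, so they sum to $q^{\ell-1}-1$. In both cases the result follows by induction.
\end{proof}

\section{Counting bundles}

In this section we express $\nabla_\ast^ke_n$ as a sum over Dyck paths of the series
\begin{equation}\label{eq:Phi}
\Phi_a=\frac1{|J_a|}\sum_{N\in J_a}\theta(\sigma(N))\prod_{r=0}^kH_{N(z_r)}[X_r].
\end{equation}

A rank $n$ vector bundle $\E$ on $\mathbb P^1$ over $\Fq$ is \emph{nonpositive} if it has no subbundle of positive degree. Such a bundle is isomorphic to
\[ \E_a=\bigoplus_{i=1}^n\mathcal O(-a_i\infty)\qquad\text{for some }a\in\N^n. \]
Equivalently, no nonzero global section of $\E$ vanishes at $\infty$; the same holds at any other rational point. We write $S(\E)$ for the image of $H^0(\E)$ in the fiber $\E_\infty$. For a function $\varphi(\E,N)$, set
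\[ \bI[\varphi]=\sum_{\E}\frac{t^{-\deg\E}}{|\Aut\E|}\sum_N\varphi(\E,N)\prod_{r=0}^kH_{N(z_r)}[X_r]. \]
Here $\E$ runs over the isomorphism classes of nonpositive bundles of rank $n$, and $N$ over the nilpotent endomorphisms of $\E$. The operator induced by $N$ on the fiber at a point $z$ is $N(z)$. Each power of $t$ receives finitely many terms.

\begin{theorem}[Mellit {\cite[Section 5]{Mellit}}]\label{thm:mellit}
As power series in $t$, we have $\bI\big[H_{N(\infty)}[Z]\big]=\Omega_n[Z]$.
\end{theorem}

This is Mellit's count of parabolic bundles with a nilpotent endomorphism, in genus zero and with the $k+2$ marked points $z_0,\dots,z_k,\infty$. Each summand of $\Omega_n$ accounts for one generic Jordan type of $N$.

\subsection{The substitution $Z=M$}
From now on we abbreviate
\[ \ell=\dim\ker N(\infty),\qquad b=\dim\big(S(\E)\cap\ker N(\infty)\big). \]

\begin{proposition}\label{prop:substitution}
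We have $\nabla_\ast^ke_n=(-1)^{n-1}\,\bI\big[(q^b-1)(q;q)_{\ell-1}\big]$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:mellit} and \eqref{eq:coproduct}, the series $\Omega_n[Y+tZ]$ is a sum over triples $(\E',N,W')$, with $\E'$ nonpositive and $W'\subseteq\E'_\infty$ stable. Apart from the automorphism factor and the factors at the $z_r$, such a triple has weight
\[ t^{-\deg\E'+n-\dim W'}\,H_{N|W'}[Y]\,H_{N|\E'_\infty/W'}[Z]. \]
We perform an elementary modification at $\infty$. Let $\E\subseteq\E'$ be the subsheaf of sections whose value at $\infty$ lies in $W'$, and let
\[ W=\E'(-\infty)/\E(-\infty)\subseteq\E_\infty . \]
The endomorphism $N$ preserves $\E$ and $W$, and there are $N$-equivariant isomorphisms
\[ W\cong\E'_\infty/W',\qquad\E_\infty/W\cong W'. \]
Also $\deg\E=\deg\E'-(n-\dim W')$, and the fibers at the $z_r$ do not change.

We recover $\E'(-\infty)$ as the subsheaf of sections of $\E$ with value at $\infty$ in $W$. So, on triples with arbitrary underlying bundle, the construction is a bijection that preserves automorphism groups. Now $\E'$ is nonpositive if and only if $H^0(\E'(-\infty))=0$. This says that no nonzero section of $\E$ has its value at $\infty$ in $W$; that is, $\E$ is nonpositive and $W\cap S(\E)=0$. Therefore
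\[ \Omega_n[Y+tZ]=\bI\Big[\sum_{W\cap S(\E)=0}H_{N|W}[Z]\,H_{N|\E_\infty/W}[Y]\Big]. \]
Set $Y=1-q$ and $Z=q-1$, so that $Y+tZ=M$. The subspace $S(\E)$ is stable, so Lemma~\ref{lem:cyclic} and \eqref{eq:omega} complete the proof.
\end{proof}

\subsection{From bundles to Dyck paths}

\begin{proposition}\label{prop:paths}
For any function $f\colon\N\to\mathbb Q$,
\[ (-1)^{n-1}\,\bI\big[f(\dim S(\E))\,(q^b-1)(q;q)_{\ell-1}\big]=\sum_{\pi\in D_n^k}f(\touch(\pi))\,t^{\area(\pi)}\,\Phi_\pi . \]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:whittaker},
\[ (-1)^{n-1}(q^b-1)(q;q)_{\ell-1}=\sum_{0\neq u\in S(\E)}\Wh(N(\infty),u). \]
We may therefore sum over the isomorphism classes of pairs $(\E,\beta)$, where $\beta$ is a $U$-orbit of bases of $\E_\infty$ with first vector in $S(\E)$. Such a pair contributes
\begin{equation}\label{eq:pair}
\frac{f(\dim S(\E))\,t^{-\deg\E}}{|\Aut(\E,\beta)|}\sum_N\theta\big(\sigma_\beta(N(\infty))\big)\prod_rH_{N(z_r)}[X_r],
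\end{equation}
where $N$ runs over the nilpotent endomorphisms with $N(\infty)$ strictly upper triangular for $\beta$.

Trivialize $\E_a$ in the obvious way away from $\infty$, and use the frame $z^{-a_i}\varepsilon_i$ at $\infty$. Its endomorphisms are then the polynomial matrices with $\deg N_{ij}\le a_j-a_i$, and $N(\infty)$ has the same meaning as in Section~\ref{sec:def}. Let $\beta_a$ be the orbit of the basis given by this frame.

If $a$ is weakly increasing, the image of $\Aut\E_a$ in $G$ is the block upper triangular group $P$ whose blocks are the runs of equal entries of $a$. By the Bruhat decomposition, the double cosets $P\backslash G/U$ are represented by permutation matrices, one for each distinct rearrangement of $a$. Consequently each pair $(\E,\beta)$ with $\E$ nonpositive is isomorphic to $(\E_a,\beta_a)$ for exactly one $a\in\N^n$.

For this pair the automorphism group is $U_a$, the sum over $N$ is a sum over $J_a$, and $-\deg\E_a=|a|$. The space $S(\E_a)$ is spanned by the basis vectors with $a_i=0$, so the condition on the first vector is $a_1=0$. Hence \eqref{eq:pair} equals $f(\#\{i\mid a_i=0\})\,t^{|a|}\,\Phi_a$.

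It remains to see that $\Phi_a=0$ if $d=a_{i+1}-a_i>k$ for some $i$. For $c\in\Fq$, the matrix
\[ c\,z^{d-k-1}(z-z_0)\cdots(z-z_k)\,E_{i,i+1} \]
lies in $J_a$. Adding it to $N$ fixes every $N(z_r)$ and adds $c$ to $\sigma(N)$. So $\Phi_a=\theta(c)\Phi_a$ for all $c$, and $\Phi_a=0$.
\end{proof}

Taking $f=1$ and using Proposition~\ref{prop:substitution}, we arrive at
\begin{equation}\label{eq:main}
\nabla_\ast^ke_n=\sum_{\pi\in D_n^k}t^{\area(\pi)}\,\Phi_\pi .
\end{equation}

\section{Flag-labeled Dyck paths}\label{sec:flags}

We now expand each $\Phi_\pi$ in three ways. Together with \eqref{eq:main}, this proves Theorem~\ref{thm:main}.

\subsection{The monomial expansion}
Exchanging the order of summation in \eqref{eq:Phi} gives
\[ \Phi_\pi=\sum_{\bF}\XX^\bF\,\frac1{|J_\pi|}\sum_{N\in J_\pi(\bF)}\theta(\sigma(N)). \]
Since $J_\pi(\bF)$ is a vector space and $\sigma$ is linear, the inner sum is $|J_\pi(\bF)|$ if $\bF$ is admissible and $0$ otherwise. The orbit of $\bF$ has $|J_\pi|/|J_\pi(\bF)|$ elements. Thus each admissible orbit contributes its weight exactly once, which is the first expansion.

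\subsection{The Schur expansion}
By Steinberg \cite{Steinberg}, there are irreducible characters $\chi^\lambda$ of $G$, the \emph{unipotent characters}, such that the permutation character on flags of weight $X^\alpha$ is $\sum_\lambda K_{\lambda\alpha}\chi^\lambda$. Here the $K_{\lambda\alpha}$ are the Kostka numbers. In particular the $\chi^\lambda$ take integer values, and
\[ H_N[X]=\sum_{\lambda\vdash n}\chi^\lambda(1+N)\,s_\lambda[X]. \]
Evaluation at $z_0,\dots,z_k$ is a homomorphism $U_\pi\to G^{k+1}$. Using it, we define
\[ \mathcal W_\pi=\mathbb C[G^{k+1}]\otimes_{\mathbb C[U_\pi]}\psi_\pi . \]
The coefficient of $s_{\lambda^0}\otimes\dots\otimes s_{\lambda^k}$ in $\Phi_\pi$ is
\[ c^{\,\pi}_{\lambda^0,\dots,\lambda^k}=\frac1{|U_\pi|}\sum_{g\in U_\pi}\psi_\pi(g)\prod_{r=0}^k\chi^{\lambda^r}(g(z_r)). \]
By Frobenius reciprocity, this is the multiplicity of $\chi^{\lambda^0}\boxtimes\dots\boxtimes\chi^{\lambda^k}$ in $\mathcal W_\pi$. This gives the second expansion.

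\subsection{The elementary expansion}
For a $G$-module $R$, put $\ch R=\sum_\lambda\langle R,\chi^\lambda\rangle s_\lambda$. If $\rho$ is a representation of a $p$-subgroup $S$ of $G$, then
\begin{equation}\label{eq:ch}
\ch\Ind_S^G\rho=\frac1{|S|}\sum_{g\in S}\operatorname{tr}\rho(g)\,H_{g-1}[X].
\end{equation}
For $I\subseteq\{1,\dots,n-1\}$, let $\psi_I(g)=\theta\big(\sum_{i\in I}g_{i,i+1}\big)$, a character of $U$. As in the monomial expansion, \eqref{eq:ch} shows that $\ch\Ind_U^G\psi_I$ enumerates the $U$-orbits of flags on whose stabilizer $\psi_I$ is trivial. Each orbit contains one coordinate flag, given by a word $v$, and the condition is that $v_i<v_{i+1}$ for all $i\in I$. Hence
\begin{equation}\label{eq:GG}
\ch\Ind_U^G\psi_I=e_\eta,
\end{equation}
where $\eta$ is the composition whose partial sums form the complement of $I$. This identity is well known; see \cite{Gagnon}. The following lemma is proved by the standard mirabolic argument, as in \cite{Zelevinsky}.

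\begin{lemma}\label{lem:mirabolic}
For any representation $\rho$ of a $p$-subgroup $S$ of $G$, the module $\Ind_S^G\rho$ is a direct sum of modules $\Ind_U^G\psi_I$.
\end{lemma}

\begin{proof}
Let $P_n\subseteq G$ consist of the matrices with last row $(0,\dots,0,1)$. It contains the Sylow $p$-subgroup $U$, so it suffices to prove the statement with $P_n$ in place of $G$. We use induction on $n$, the case $n=1$ being trivial.

Write $P_n=\GL_{n-1}(\Fq)\ltimes A$, where $A=\Fq^{n-1}$ is the last column. After inducing to $SA$ and decomposing, we may assume that $A\subseteq S$ and that $\rho$ is irreducible. By Clifford theory, $\rho$ is induced from a representation $\rho'\otimes\xi$ of a subgroup $S'\ltimes A$. Here $\xi$ is a character of $A$, and $S'\subseteq\GL_{n-1}(\Fq)$ is a $p$-group fixing $\xi$.

If $\xi\neq1$, conjugate by $\GL_{n-1}(\Fq)$ so that $\xi(v)=\theta(v_{n-1})$. The stabilizer of $\xi$ is then $P_{n-1}$. If $\xi=1$, conjugate the $p$-group $S'$ into $P_{n-1}$. In either case $P_{n-1}$ contains $S'$ and fixes $\xi$, so
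\[ \Ind_{S'\ltimes A}^{P_{n-1}\ltimes A}(\rho'\otimes\xi)=\big(\Ind_{S'}^{P_{n-1}}\rho'\big)\otimes\xi . \]
By induction, this is a direct sum of modules induced from characters $\psi_I$ of $U$. Inducing further to $P_n$ proves the claim.
\end{proof}

Fix $\lambda^1,\dots,\lambda^k$, and let $R$ be the $U_\pi$-module with character
\[ g\mapsto\psi_\pi(g)\prod_{r=1}^k\chi^{\lambda^r}(g(z_r)). \]
Let $S\subseteq G$ be the image of $g\mapsto g(z_0)$. The vectors of $R$ fixed by the kernel of this map form a representation $\rho$ of $S$. By \eqref{eq:Phi} and \eqref{eq:ch}, the coefficient of $s_{\lambda^1}[X_1]\cdots s_{\lambda^k}[X_k]$ in $\Phi_\pi$ is $\ch\Ind_S^G\rho$, in the alphabet $X_0$. Lemma~\ref{lem:mirabolic} and \eqref{eq:GG} write it as a sum of functions $e_\eta$. This finishes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Returning to $t=1$}\label{sec:back}
Theorem~\ref{thm:main} carries information about the indeterminate $q$, because it holds for infinitely many values.

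\begin{corollary}\label{cor:polynomial}
The monomial coefficients of $\nabla_\ast^ke_n$ lie in $\mathbb Z[q,t]$.
\end{corollary}

\begin{proof}
Expand \eqref{eq:omega} in powers of $t$. The coefficient of $t^d$ in any monomial coefficient has the form $A(q)/B(q)$, with $A,B\in\mathbb Z[q]$ and $B$ monic. It is an integer at every large prime power. Dividing $A$ by $B$ and letting $q\to\infty$ shows that the remainder is zero. For $d>k\binom n2$ the coefficient vanishes at all large prime powers, hence identically.
\end{proof}

\begin{proposition}\label{prop:congruence}
Let $m\geq n$ be a prime dividing $q-1$. For every $\pi\in D_n^k$, coefficientwise,
\[ \Phi_\pi\equiv\sum_{w\,:\,(\pi,w)\in\LD_{k^n}}\XX^w\pmod m. \]
\end{proposition}

\begin{proof}
Take $\zeta\in\Fq^\times$ of order $m$, and let $\tau=\operatorname{diag}(\zeta,\zeta^2,\dots,\zeta^n)$ act on all $k+1$ flags. Conjugation by $\tau$ preserves $J_\pi$ and multiplies $\sigma$ by $\zeta^{-1}$. So $\tau$ permutes the admissible orbits of any given weight, and modulo $m$ we need only count those that it fixes.

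The size of an orbit is a power of $p$, and $p\neq m$. Thus an orbit is fixed by $\tau$ if and only if it contains a $\tau$-fixed tuple. The eigenvalues of $\tau$ are distinct, so the fixed tuples are the $\bF(w)$. Now apply Proposition~\ref{prop:coordinate}.
\end{proof}

For each prime $m\geq n$, there is a prime power $q>k$ with $q\equiv1\pmod m$. By Corollary~\ref{cor:polynomial} and Proposition~\ref{prop:congruence}, the series $\nabla_\ast^ke_n|_{q=1}$ and $\sum_{(\pi,w)}t^{\area(\pi)}\XX^w$ are then congruent modulo every such $m$. Hence they are equal, and exchanging $q$ and $t$ gives \eqref{eq:BHIR}.

\subsection{Other operators}
For $F$ of degree $n$, the operator $\langle F,\nabla_\ast\rangle$ of \cite{BHIR} multiplies $\Ht_\mu$ by $\langle F,\Ht_\mu\rangle$. The choices $F=e_n$ and $F=e_rh_{n-r}$ give $\nabla$ and $\Delta_{e_r}$, while $\langle h_\lambda,\nabla_\ast\rangle e_n$ is the function $\Xi e_\lambda$ of \cite{IR}. Pairing $j$ of the alphabets of $\nabla_\ast^{k+j}e_n$ with $F_1,\dots,F_j$ yields the following.

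\begin{corollary}
Let $F_1,\dots,F_j$ be Schur positive of degree $n$, with integer coefficients, and let $q>k+j$ be a prime power. Then $\nabla_\ast^k\langle F_1,\nabla_\ast\rangle\cdots\langle F_j,\nabla_\ast\rangle e_n$ has coefficients in $\N[t]$ in the basis $e\otimes s^{\otimes k}$.
\end{corollary}

\section{On power sums}\label{sec:power}

The same path series also describe the square case. We write $[n]_q=1+q+\dots+q^{n-1}$.

\begin{theorem}
Let $q>k+1$ be a prime power. Then
\[ \nabla_\ast^k\nabla\omega(p_n)=\sum_{\pi\in D_n^{k+1}}\frac{[n]_q}{[\touch(\pi)]_q}\,t^{\area(\pi)}\,\big\langle\Phi_\pi,e_n[X_{k+1}]\big\rangle, \]
where $\Phi_\pi$ is formed with $k+2$ points and the scalar product is taken in the last alphabet. In particular, all coefficients of the left side in the basis $e\otimes s^{\otimes k}$ are polynomials in $t$ with nonnegative coefficients.
\end{theorem}

\begin{proof}
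We use the previous sections with $k+1$ in place of $k$. Put $Y=1-u$ in the Cauchy identity \eqref{eq:cauchy}, divide by $1-u$, and let $u\to1$. The left side becomes $\omega(p_n)/\big((1-q^n)(1-t^n)\big)$. So Theorem~\ref{thm:mellit} and \eqref{eq:coproduct} give
\[ \nabla_\ast^{k+1}\omega(p_n)=(-1)^{n-1}(q^n-1)(1-t^n)\,\bI\big[(q;q)_{\ell-1}\big]. \]
Twisting by $\mathcal O(-\infty)$ identifies the nonpositive bundles with the bundles that have no nonzero section, and multiplies each term by $t^n$. The factor $1-t^n$ therefore restricts the sum to the bundles with $S(\E)\neq0$.

Now pair with $e_n[X_{k+1}]$. By \eqref{eq:hooks}, the left side becomes $\nabla_\ast^k\nabla\omega(p_n)$. By \eqref{eq:hooks} and \eqref{eq:HL}, the only terms left on the right have $N(z_{k+1})=0$. For such $N$ and any section $s$, the section $Ns$ vanishes at $z_{k+1}$ and so is zero. Hence $b=\dim S(\E)$ in these terms, and the claim is Proposition~\ref{prop:paths} with $f(0)=0$ and $f(j)=[n]_q/[j]_q$ for $j>0$.
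\end{proof}

\section{The constant term}\label{sec:constant}

In this section $q$ is again an indeterminate.

\subsection{A Kac--Moody denominator}
Consider the star-shaped graph with a central vertex and $k+1$ arbitrarily long legs. Let $\alpha=(\alpha^0,\dots,\alpha^k)$ be a tuple of weak compositions of the same integer $n\geq1$, and write $\XX^\alpha=\prod_{r,j}x_{r,j}^{\alpha^r_j}$. We attach to $\alpha$ the vector with entry $n$ at the center and entry $\alpha^r_{j+1}+\alpha^r_{j+2}+\cdots$ at the $j$th vertex of leg $r$. Let $\mult(\alpha)$ be the root multiplicity of this vector in the Kac--Moody algebra of the graph, and $0$ if it is not a root. The reflections at the vertices of leg $r$ permute the entries of $\alpha^r$, so $\mult(\alpha)$ does not depend on the order of those entries.

\begin{theorem}\label{thm:denominator}
For every $k\geq0$,
\[ 1+\sum_{n\geq1}(-1)^n\left.\nabla_\ast^ke_n\right|_{q=t=0}=\prod_\alpha\big(1-\XX^\alpha\big)^{\mult(\alpha)}. \]
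\end{theorem}

\begin{proof}
Add one more leg, for the alphabet $Z$. For a $(k+2)$-tuple $\boldsymbol\lambda$ of partitions of a common positive integer, let $A_{\boldsymbol\lambda}(q)\in\mathbb Z[q]$ be the Kac polynomial of the attached dimension vector. It counts the absolutely indecomposable representations of the star-shaped quiver. By \cite[Theorem 3.2.7]{HLRV} in genus zero,
\[ 1+\sum_{n\geq1}\Omega_n[Z]\big|_{t=0}=\Exp\left[\frac1{q-1}\sum_{\boldsymbol\lambda}A_{\boldsymbol\lambda}(q)\,m_{\lambda^0}[X_0]\cdots m_{\lambda^k}[X_k]\,m_{\lambda^{k+1}}[Z]\right], \]
where $\Exp=\sum_jh_j$ is the plethystic exponential.

Substitute $Z=1-q$. By \eqref{eq:omega}, the left side becomes $1+\sum_n(-1)^n\nabla_\ast^ke_n|_{t=0}$. The argument of $\Exp$ is a power series in $q$, and setting $q=0$ in such series commutes with plethysm. At $q=0$ the last factor is $m_{\lambda^{k+1}}[1]$. This is $1$ if $\lambda^{k+1}$ has one part, in which case the extra leg is empty, and it is $0$ otherwise. Finally, Hausel \cite{Hausel} proved that the constant term of a Kac polynomial is the root multiplicity. We are left with $\Exp\big[-\sum_\alpha\mult(\alpha)\XX^\alpha\big]$, which is the stated product.
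\end{proof}

For $k=1$ the graph has type $A$. The product is then $\prod_{i,j}(1-x_{0,i}x_{1,j})$, and the constant term $e_n[X_0X_1]$ is positive. A third leg brings in roots with central entry $2$, and these reverse signs.

\begin{proof}[Proof of Theorem~\ref{thm:negative}]
Since $\langle\Ht_\mu,h_n\rangle=1$, taking the coefficient of $m_{(n)}$ in the last alphabet lowers $k$ by one. So we may assume $k=2$. Specialize
\[ X_0=x_1+\dots+x_{n-3},\qquad X_1=1+u,\qquad X_2=1+v. \]
This shortens the legs to lengths $n-4$, $1$ and $1$, giving the Dynkin diagram $D_{n-1}$. Its roots have multiplicity one. Those with central entry $1$ are the indicator vectors of connected subdiagrams containing the center. The others with positive central entry have $2$ at the center, $1$ on both short legs, and entries $2,\dots,2,1,\dots,1,0,\dots,0$ along the long leg, with at least one $1$. The product in Theorem~\ref{thm:denominator} thus becomes
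\begin{equation}\label{eq:typeD}
\prod_i(1-x_i)(1-x_iu)(1-x_iv)(1-x_iuv)\prod_{i<j}(1-x_ix_juv).
\end{equation}
We need the coefficient of $x_1^4x_2\cdots x_{n-3}\,u^2v^2$.

Exactly four of the chosen factors must involve $x_1$. Apart from $x_1$, $x_1u$ and $x_1v$, every available monomial involving $x_1$ is divisible by $uv$. Choosing two or more of the latter would make the degree in $u$ or in $v$ exceed $2$. So we must choose $x_1$, $x_1u$, $x_1v$ and one monomial divisible by $x_1uv$. All the remaining chosen monomials are single variables $x_i$.

If the fourth monomial is $x_1uv$, we use $n$ factors in all. If it is $x_1x_juv$, which allows $n-4$ values of $j$, we use $n-1$ factors. The coefficient is therefore $(-1)^n\big(1-(n-4)\big)$, and the constant term that we want is $5-n$.
\end{proof}

\subsection{A direct check}
The same argument, applied to $x_1^4x_2^2u^2v^2$ in \eqref{eq:typeD}, shows that the coefficient of $m_{42}\otimes m_{42}\otimes m_{42}$ in $\nabla_\ast^2e_6$ has constant term $-1$. We confirm this without using Theorem~\ref{thm:denominator}.

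At $t=0$, that coefficient is $\sum_{\mu\vdash6}\kappa_\mu g_\mu^3$ by \eqref{eq:omega}, where
\begin{align*}
\kappa_\mu&=\left.\frac{\Ht_\mu[M]}{w_\mu}\right|_{t=0}=(-1)^{6-\mu_1}\,q^{-\binom{\mu_1}2-\sum_j\mu_j\mu_{j+1}}\prod_j\qbinom{\mu_j}{\mu_{j+1}},\\
g_\mu&=\left.\langle\Ht_\mu,h_{42}\rangle\right|_{t=0}=\qbinom{\mu_1}{2}+q^{\mu_1-1}[\mu_2]_q .
\end{align*}
The first formula follows from $\Ht_\mu[1-q;q,0]=(q;q)_{\mu_1}$ and the definition of $w_\mu$. The second follows from \eqref{eq:HL}, by counting the stable planes inside $\ker N$ and the cyclic ones separately. The terms with $\mu_1\le2$ contain only negative powers of $q$, and Table~\ref{table} lists the others.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|l|r|}
\hline
$\mu$ & $\kappa_\mu$ & coefficients of $g_\mu$, from $q^0$ up & $[q^0]\,\kappa_\mu g_\mu^3$\\
\hline\hline
$6$ & $q^{-15}$ & $1,1,2,2,3,2,2,1,1$ & $260$\\
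$51$ & $-q^{-15}[5]_q$ & $1,1,2,2,3,1,1$ & $-442$\\
$42$ & $q^{-14}(1+q^2)[3]_q$ & $1,1,2,2,2$ & $88$\\
$411$ & $q^{-11}[4]_q$ & $1,1,2,2,1$ & $110$\\
$33$ & $-q^{-12}$ & $1,1,2,1,1$ & $-1$\\
$321$ & $-q^{-11}[2]_q[3]_q$ & $1,1,2,1$ & $-8$\\
$3111$ & $-q^{-8}[3]_q$ & $1,1,2$ & $-8$\\
\hline
\end{tabular}
\medskip
\caption{Contributions to the constant term of the coefficient of $m_{42}^{\otimes3}$ in $\nabla_\ast^2e_6$.}
\label{table}
\end{table}

The last column sums to $-1$. The full coefficient at $t=0$ is
\[ q^9+3q^8+8q^7+15q^6+23q^5+26q^4+19q^3+8q^2-1. \]
Its value at $q=1$ is $102$. As \eqref{eq:BHIR} requires, this is the number of triples of rearrangements of $111122$ with no common weak descent.

\section{Further directions}

Theorem~\ref{thm:main} and \cite{BHIR} establish positivity in $t$ when $q$ is $1$ or a prime power larger than $k$. The bound on $q$ comes from the need for $k+1$ distinct points of $\Fq$, and we do not know whether the positivity depends on it.

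Some restriction on $q$ is necessary. Theorem~\ref{thm:negative} excludes $q=0$ even for the monomial expansion. The elementary expansion fails to be positive for every real $q<1$, since the coefficient of $e_2\otimes s_{11}$ in $\nabla_\ast e_2$ is $q+t-1$. This suggests the following replacement for the monomial positivity conjecture, which we have not been able to decide.

\begin{problem}
Are the coefficients of $\nabla_\ast^ke_n$ in the basis $e\otimes s^{\otimes k}$ always in $\N[q-1,t]$?
\end{problem}

Our counterexamples use three alphabets, so they do not bear on the conjectures of \cite{BHIR} in the case $k=1$.

\end{document}
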